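\documentclass[12pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,setspace,times}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\E}{\mathbf{E}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}[proposition]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example*}{Running Example}

\title{Optimal Contests with Unequal Agents and Noisy Performance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
A principal chooses both the prizes of a contest and the rule that assigns them to risk-averse agents. The optimal contest is known when the agents are alike and effort is measured accurately: it has equal prizes and one loser. We solve the problem for agents with arbitrarily different costs and uniform measurement noise of any size. An explicit family of inequalities characterizes the implementable efforts and reduces contest design to a finite-dimensional convex program. Under low noise, the strongest agents receive personal prizes and exert first-best effort, while the others compete for equal prizes with one loser. We find the exact noise threshold for attaining this outcome. Under high noise, a winner-take-all tournament with head starts is optimal, however risk-averse the agents are. For quadratic costs, we find the exact boundary of this region as well.
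\end{abstract}

\clearpage

\begin{quote}
\emph{``Everybody has won, and all must have prizes.''}

\hfill ---Lewis Carroll, \emph{Alice's Adventures in Wonderland}
\end{quote}

\section{Introduction}

An organization that rewards relative performance must decide what the prizes are and how performance translates into prizes. Most of contest theory fixes the second decision. Agents are ranked by effort, by effort plus noise, or by a lottery, and the designer adjusts the prizes. In practice she also controls the ranking. A sales manager can set different targets for veterans and recruits, give head starts, and disqualify those who miss a standard.

\citet{LLN} let the principal make both decisions. For identical risk-averse agents, they show that the optimal contest has $n-1$ equal prizes and one prize of zero. It is implemented by a nested Tullock contest when effort is observed, and by an all-pay contest with a cap when observation is not too noisy. Two questions remain. First, what is optimal when the agents differ substantially? Their extension to unequal costs covers two agents, or many agents whose costs are close. Second, what is optimal when observation is too noisy for their sufficient conditions? In that case it is not known whether equal prizes survive.

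We answer the first question in full under perfect observation, and both questions together under uniform noise. Each agent has his own cost function and his own noise level. The principal may use any assignment rule, and we check all deviations rather than assume that first-order conditions suffice.

We find that prizes must do two things. They must cover each agent's total cost of effort. They must also make the last unit of effort worthwhile, which requires a large reward after an unusually good performance. Risk aversion favors equal prizes for the first purpose, whereas the second purpose favors a large top prize. Lemma~\ref{lem:impl} combines the two requirements in a necessary and sufficient condition, and Proposition~\ref{prop:program} turns this condition into a convex program.

Under low noise only the first requirement binds, and one number $y^*$ describes the optimal contest (Proposition~\ref{prop:low}). An agent whose first-best wage is at least $y^*$ receives that wage as a personal prize and bears no risk. The remaining agents form a pool in which all but one receive $y^*$. The value of $y^*$ clears a market for risk: the probabilities of losing must add up to one. This outcome is attainable exactly when each agent's noise is below an explicit threshold. For identical agents, the same threshold marks the point at which $n-1$ equal prizes cease to be optimal.

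Under high noise the conclusion is reversed, and the optimal contest has a single prize (Proposition~\ref{prop:high}). Exceptional performances seldom coincide, so the same top prize can be promised to every agent for his best draws. Head starts make this promise credible to weak and strong agents alike. A second prize then adds nothing, even though the agents' marginal utility at zero is infinite.

The closest work is \citet{LLN}, whose model we use. Other studies of prize allocation hold the ranking technology fixed, including \citet{GH}, \citet{MS}, \citet{FNS}, and \citet{OS} for all-pay contests, and \citet{DR20,DR21} for noisy tournaments. Head starts go back to \citet{LR} and \citet{OVZ}, and \citet{FW} optimize them in lottery contests. \citet{K} designs the assignment rule for given prizes under stochastic performance. \citet{DRZ} add a performance standard to a rank-order tournament and obtain winner-take-all under a hazard-rate condition. Here the prizes and the rule are chosen jointly, for agents who are both unequal and risk-averse.

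Our implementability condition adapts the reduced-form inequalities of \citet{B} and \citet{CKM}, with the realized noise in the role of a bidder's type. \citet{Z} designs contests with privately known abilities and convex costs by mechanism design methods. In our model abilities are known and effort is hidden.

\section{The Model}

\subsection{Setup}

There are $n\ge2$ agents. Agent $i$ chooses effort $e_i\ge0$ and obtains $u(y)-c_i(e_i)$ if he receives the prize $y$. The cost $c_i$ is continuously differentiable, with $c_i(0)=c_i'(0)=0$, and the marginal cost $c_i'$ is strictly increasing and convex. Costs need not be ordered across agents. The utility $u$ is continuous, strictly increasing, strictly concave, and differentiable on $(0,\infty)$, with $u(0)=0$, $u'(0+)=\infty$, and $u'(\infty)=0$. Write $\psi=u^{-1}$, so that $\psi(z)=o(z)$ as $z\to0$.

The principal knows these functions and observes the performances
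\[
s_i=e_i-M_i\xi_i,\qquad \xi_1,\dots,\xi_n\ \text{i.i.d. uniform on }[0,1].
\]
The width $M_i\ge0$ measures noise, and $M_i=0$ means that effort is observed. The mean of the noise is immaterial.

A \emph{contest} consists of prizes $y_1\ge\dots\ge y_n\ge0$ and a measurable rule that maps $s$ to a lottery over the ways of giving one prize to each agent. The rule may depend on identities. The principal commits to a contest, the agents choose efforts simultaneously, and prizes are assigned. She selects the contest and one of its pure-strategy Nash equilibria to maximize the profit $\sum_ie_i-\sum_ky_k$. Participation is automatic, since zero effort guarantees a nonnegative payoff.

If $y_n>0$, replacing each $y_k$ by $\psi(u(y_k)-u(y_n))$ preserves incentives and saves money. We therefore set $y_n=0$ and write $z_k=u(y_k)$.

\subsection{Effort Stage}

Fix a target effort profile $e$. For $q_i\in[0,1]$, define
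\[
D_i(q_i)=
\begin{cases}
c_i(e_i)-c_i\big((e_i-M_iq_i)_+\big)&\text{if }q_i<1,\\
c_i(e_i)&\text{if }q_i=1.
\end{cases}
\]
This is the largest cost that agent $i$ can save by giving up the best fraction $q_i$ of his performances. For $q\in[0,1]^n$, let $N$ be the number of agents with $\xi_i\le q_i$, and define
\[
Z(q)=\sum_{k=1}^n z_k\Pr(N\ge k).
\]
This is the largest expected utility that the prizes can deliver to those agents.

\begin{lemma}\label{lem:impl}
Given the prizes, $e$ is an equilibrium under some assignment rule if and only if
\begin{equation}\label{eq:B}
\sum_{i=1}^nD_i(q_i)\le Z(q)\qquad\text{for all }q\in[0,1]^n.
\end{equation}
The rule can be chosen so that each agent's expected utility from prizes is nondecreasing in his own performance when the others exert their target efforts.
\end{lemma}

All proofs are in Appendix~\ref{app:proofs}. Two special cases of \eqref{eq:B} organize the analysis. Taking $q\in\{0,1\}^n$ gives the \emph{level constraints}
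\begin{equation}\label{eq:level}
\sum_{i\in S}c_i(e_i)\le z_1+\dots+z_{|S|}\qquad\text{for every set }S\text{ of agents}.
\end{equation}
Letting one coordinate tend to zero while the others equal zero gives the \emph{slope constraints}
\begin{equation}\label{eq:slope}
M_ic_i'(e_i)\le z_1\qquad\text{for every }i.
\end{equation}

\subsection{Design Stage}

Lemma~\ref{lem:impl} removes the assignment rule from the principal's problem.

\begin{proposition}\label{prop:program}
For all costs and noise levels, an optimal contest exists and earns a positive profit. The optimal efforts and prizes are exactly the solutions of
\begin{equation}\label{eq:P}
\max_{e\ge0,\ z_1\ge\dots\ge z_n=0}\ \sum_ie_i-\sum_k\psi(z_k)\qquad\text{subject to \eqref{eq:B}}.
\end{equation}
This program is convex, and the optimal prize vector is unique.
\end{proposition}

The next two sections solve \eqref{eq:P} explicitly at the two ends of the noise range.

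\section{Optimal Prizes under Low Noise}

Let $\eta_i(y)=(c_i')^{-1}(u'(y))$ be the effort that is efficient for an agent who is paid $y$, and let
\[
\gamma_i(y)=\frac{c_i(\eta_i(y))}{u(y)}.
\]
Thus $\gamma_i(y)$ is the probability of winning $y$ that just compensates for this effort. It falls continuously and strictly from $\infty$ to $0$ as $y$ rises. Agent $i$'s first-best wage $f_i$ solves $\gamma_i(f_i)=1$. There is a unique $y^*$ such that
\begin{equation}\label{eq:clear}
\sum_{i=1}^n\big(1-\gamma_i(y^*)\big)_+=1,
\end{equation}
because the left side is continuous, is zero up to $\min_if_i$, and then increases strictly toward $n$.

Call $G=\{i:f_i<y^*\}$ the \emph{pool}. For $i\in G$, let $\ell_i=1-\gamma_i(y^*)\in(0,1)$. These numbers sum to one, so $|G|\ge2$. For every agent, set
\[
t_i=\max\{f_i,y^*\},\qquad e_i^\circ=\eta_i(t_i).
\]
Let $y^\circ$ list, in decreasing order, the wages $f_i$ of the agents outside $G$, then $|G|-1$ copies of $y^*$, and one zero. Let $\Pi^\circ=\sum_ie_i^\circ-\sum_ky_k^\circ$.

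\begin{proposition}\label{prop:low}
No contest earns more than $\Pi^\circ$, and a contest that earns $\Pi^\circ$ has prizes $y^\circ$ and efforts $e^\circ$. Such a contest exists if and only if
\begin{equation}\label{eq:low}
M_i\le\frac{u(t_i)}{u'(t_i)}\qquad\text{for every }i.
\end{equation}
In particular, $(e^\circ,y^\circ)$ is optimal whenever effort is observed.
\end{proposition}

The zero prize is needed to deter shirking, and somebody must receive it in equilibrium. The principal places this risk on the agents with the lowest first-best wages, for whom it is cheapest. Pool member $i$ loses with probability $\ell_i$, and all pool members have the same marginal cost of effort. No agent earns a rent, and no agent is excluded.

\begin{remark}\label{rem:tullock}
When effort is observed, a biased lottery implements the optimum. Draw the pool's loser with probability proportional to
\[
\ell_i\left(\frac{c_i(e_i^\circ)}{c_i(s_i)}\right)^{1/\ell_i},
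\]
where zero effort has infinite weight. An agent outside the pool keeps his personal prize unless he misses his target, in which case he receives zero. Within the pool, this is a reverse lottery \citep{FLW} with multiplicative head starts.

To verify it, let $r=c_i(s_i)/c_i(e_i^\circ)$. Member $i$ wins with probability
\[
\frac{(1-\ell_i)r^{1/\ell_i}}{(1-\ell_i)r^{1/\ell_i}+\ell_i}\le(1-\ell_i)r,
\]
by the weighted AM--GM inequality, with equality at $r=1$. His cost is $(1-\ell_i)r\,u(y^*)$, so $r=1$ is a best response.
\end{remark}

With identical agents, everyone belongs to the pool and $y^\circ$ is the prize vector of \citet{LLN}. The next result gives its exact domain of optimality.

\begin{corollary}\label{cor:equal}
Suppose that $n\ge3$ agents have the same cost function and the same noise level $M$. The optimal prizes satisfy $y_1=\dots=y_{n-1}$ if and only if $M\le u(y^*)/u'(y^*)$.
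\end{corollary}

\begin{example*}[Square Root--Quadratic]
Let $u(y)=\sqrt{2y}$ and $c_i(e)=e^2/(2\theta_i)$. Equation~\eqref{eq:clear} becomes
\[
2u(y^*)^3=\frac{\sum_{i\in G}\theta_i}{|G|-1},
\]
and \eqref{eq:low} becomes $M_i\le2t_i$. For $\theta=(16,1,1)$, the pool consists of the two weak agents. The prizes are $(2,\frac12,0)$ and the efforts are $(8,1,1)$. This outcome is attainable if and only if $M_1\le4$ and $M_2,M_3\le1$.
\end{example*}

\section{Optimal Prizes under High Noise}

Suppose now that every $M_i$ is positive. By \eqref{eq:slope}, a top prize of utility $z$ can elicit at most
\[
\varphi_i(z)=(c_i')^{-1}(z/M_i)
\]
from agent $i$. Let $y^W>0$ be the unique maximizer of the strictly concave function $\sum_i\varphi_i(u(y))-y$, and define
\[
z^W=u(y^W),\qquad e_i^W=\varphi_i(z^W),\qquad w_i=c_i(e_i^W),\qquad p_i=\frac{2w_i}{2w_i+z^W}.
\]
The question is whether one prize can give all agents this maximal incentive at once. The relevant condition is
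\begin{equation}\label{eq:high}
\sum_ip_i\le1\qquad\text{and}\qquad\sum_iw_i\le z^W.
\end{equation}

\begin{proposition}\label{prop:high}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:high} holds, the optimal contest is winner-take-all, with prize $y^W$ and efforts $e^W$.
\item If, in addition, $p_i\le1/2$ for all $i$, the following tournament is optimal. Among the agents who meet the standard $s_i\ge e_i^W-M_i$, the prize goes to the one with the highest score
\[
\frac{s_i}{M_ip_i}+h_i,\qquad\text{where the head start is }h_i=-\frac{e_i^W}{M_ip_i}.
\]
\item The hypotheses of (i) and (ii) hold whenever $\min_iM_i$ is sufficiently large.
\item If costs are quadratic and $n\ge3$, winner-take-all is optimal only if \eqref{eq:high} holds.
\end{enumerate}
\end{proposition}

The head starts give every agent the same score at his best possible draw. Each agent therefore wins for sure after that draw, so his slope constraint holds with equality. The first inequality in \eqref{eq:high} ensures that rivals do not dilute the reward for nearby draws too quickly. The second ensures that the prize covers total costs.

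\begin{example*}[Square Root--Quadratic]
Here $z^W=\sum_i\theta_i/M_i$ and $p_i=\theta_iz^W/(\theta_iz^W+M_i^2)$. With $n\ge3$ agents, $\theta_i=1$, and common noise $M$, the optimal contest has
\[
\begin{array}{ll}
n-1\text{ equal prizes}&\text{if and only if } M\le\left(\dfrac{n}{2(n-1)}\right)^{2/3},\\[2ex]
\text{a single prize}&\text{if and only if } M\ge\big(n(n-1)\big)^{1/3}.
\end{array}
\]
For $\theta=(16,1,1)$ and common noise, the second inequality in \eqref{eq:high} is the binding one. Winner-take-all is then optimal if and only if $M^3\ge162$.
\end{example*}

\section{Conclusion}

The shape of the optimal contest depends on the quality of performance measurement. When measurement is accurate, the principal insures the strongest agents completely and shares the unavoidable risk among the rest. When it is poor, she offers one prize and uses head starts to keep that prize within everyone's reach. Between these regions, Proposition~\ref{prop:program} determines the prizes through a convex program, for which we do not have a closed-form solution.

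The characterization at all noise levels relies on independent uniform noise. Appendix~\ref{app:other} shows that the low-noise solution extends to other distributions, including correlated ones. The optimal contest under large non-uniform noise remains open.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Preliminaries}

The function $Z$ is affine in each $q_i$. It is also submodular on $[0,1]^n$. To see this, note that $z_1+\dots+z_{|S|}$ is a concave function of $|S|$, and that joins and meets of vectors $q$ correspond to unions and intersections of the sets $\{i:\xi_i\le q_i\}$.

Convexity of $c_i$ gives
\begin{equation}\label{eq:lin}
D_i(q)\le q\max\{M_ic_i'(e_i),\,c_i(e_i)\}\qquad\text{for }q\in[0,1].
\end{equation}
The next lemma shows that quadratic costs are the hardest to motivate, given the level and the slope of the cost.

\begin{lemma}\label{lem:triangle}
Let $e_i>0$, $w=c_i(e_i)$, and $z\ge M_ic_i'(e_i)$ with $z>0$. For $q<1$,
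\[
D_i(q)\le z\int_0^q\left(1-\frac{zx}{2w}\right)_+dx.
\]
Equality holds if $c_i$ is quadratic and $z=M_ic_i'(e_i)$.
\end{lemma}

\begin{proof}
Let $m=c_i'(e_i)$ and $T=2w/m$. Put $f(t)=c_i'((e_i-t)_+)$ and $g(t)=m(1-t/T)_+$. Both functions equal $m$ at zero and integrate to $w$ over $[0,\infty)$.

The difference $f-g$ is convex on $[0,T]$, vanishes at zero, and is nonnegative on $[T,\infty)$. It is therefore first nonpositive and then nonnegative. Since its total integral is zero, $\int_0^\delta f\le\int_0^\delta g$ for every $\delta\ge0$. Hence
\[
D_i(q)=\int_0^{M_iq}f\le\int_0^{zq/m}g,
\]
and the substitution $t=zx/m$ gives the bound. For quadratic costs, $f=g$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:impl}}

For $M_i>0$, write $x_i=(e_i-s_i)/M_i$. At the target effort, $x_i=\xi_i$. Reducing effort by $M_iq$ makes $x_i=\xi_i+q$.

\emph{Necessity.} Let $V_i(x)\ge0$ be agent $i$'s expected utility from prizes given $x_i=x$, when the others exert their targets. Consider a reduction of effort by $M_iq'$, where $q'=\min\{q,e_i/M_i\}$ and $q<1$. It saves $D_i(q)$ and forfeits at most $\int_0^{q'}V_i$. A deviation to zero effort yields a nonnegative payoff. Thus
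\[
\int_0^qV_i\ge D_i(q)\qquad\text{for all }q\in[0,1].
\]
If $M_i=0$, the same holds with $V_i$ constant and equal to his equilibrium expected utility from prizes. Finally, $\sum_i\int_0^{q_i}V_i$ is the expected utility from prizes of the agents with $\xi_i\le q_i$, which is at most $Z(q)$.

\emph{Sufficiency.} If $z_1=0$, then \eqref{eq:level} forces $e=0$ and there is nothing to prove. Assume $z_1>0$.

(1) \emph{Choosing expected rewards.} Let $d_i(x)=M_ic_i'((e_i-M_ix)_+)$. This function is continuous and nonincreasing, and $D_i(q)=\int_0^qd_i$ for $q<1$. For $L\ge0$, define
\[
A_i^L(q)=\int_0^q\max\{d_i(x),L\}\,dx.
\]
The function $A_i^L$ coincides with $A_i^0$ on an initial interval and is affine afterward. Consequently, any concave $B$ with $B\ge D_i$ and $B(1)\ge A_i^L(1)$ satisfies $B\ge A_i^L$.

Start from $F_i=D_i$ for all $i$. For $i=1,\dots,n$ in turn, set
\[
B_i(q_i)=\min_{q_{-i}}\Big[Z(q_i,q_{-i})-\sum_{k\ne i}F_k(q_k)\Big].
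\]
The minimum exists because each $F_k$ is upper semicontinuous. The function $B_i$ is concave, and $B_i\ge D_i$ as long as $\sum_kF_k\le Z$. In particular, $B_i(1)\ge c_i(e_i)\ge A_i^0(1)$.

Choose $L_i$ with $A_i^{L_i}(1)=B_i(1)$, and replace $F_i$ by $A_i^{L_i}$. This weakly raises $F_i$ and preserves $\sum_kF_k\le Z$. It also makes this inequality tight at some vector whose $i$th coordinate is one. Later replacements keep that vector tight.

At the end, $Z-\sum_kF_k$ is nonnegative and submodular, so its zeros are closed under joins. It therefore vanishes at $(1,\dots,1)$. With $V_i=\max\{d_i,L_i\}$, we have
\begin{equation}\label{eq:V}
\int_0^qV_i=F_i(q)\ge D_i(q),\qquad
\sum_iF_i(q_i)\le Z(q),\qquad
\sum_i\int_0^1V_i=\sum_kz_k.
\end{equation}

(2) \emph{Delivering these rewards.} We use the separation argument familiar from reduced-form auctions. Consider all measurable assignment lotteries on $[0,1]^n$, and let $\mathcal V\subset L^2[0,1]^n$ be the set of profiles of expected rewards that they generate. It is convex and weakly compact, as the continuous linear image of a weakly compact convex set.

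Suppose that no element of $\mathcal V$ dominates $V$. Separating $V$ from the closed convex set $\mathcal V-L^2_+[0,1]^n$ gives functions $\lambda_i\ge0$ such that
\[
\sum_i\int_0^1\lambda_iV_i>\E\Big[\sum_kz_k\lambda_{(k)}\Big].
\]
Here $\lambda_{(k)}$ is the $k$th largest of $\lambda_1(\xi_1),\dots,\lambda_n(\xi_n)$, and the right side is attained by assigning prizes in that order.

Let $q_i(\tau)$ be the measure of $\{\lambda_i>\tau\}$. The right side equals $\int_0^\infty Z(q(\tau))\,d\tau$. Since each $V_i$ is nonincreasing, the left side is at most $\int_0^\infty\sum_iF_i(q_i(\tau))\,d\tau$. This contradicts \eqref{eq:V}.

Some assignment therefore delivers at least $V$. By the last equality in \eqref{eq:V}, it delivers exactly $V$ almost everywhere. In particular, $V_i(0)\le z_1$ by continuity.

(3) \emph{Deviations.} Use this assignment when $x\in[0,1]^n$. Suppose that exactly one $x_i$ lies outside $[0,1]$. If $x_i>1$, give agent $i$ the zero prize. If $x_i<0$, give him the top prize with probability $V_i(0)/z_1$ and zero otherwise. Complete the rule arbitrarily. When $M_i=0$, the principal draws $x_i$ uniformly herself if $s_i\ge e_i$, and sets $x_i=2$ otherwise. Each agent's expected reward is then nondecreasing in his performance.

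If $M_i=0$, meeting the target yields $L_i\ge c_i(e_i)$ and missing it yields zero, so the target is optimal. If $M_i>0$, reducing effort by $M_iq$ forfeits $F_i(\min\{q,1\})$, which is at least the cost saved. Raising effort by $M_iq$ gains at most
\[
q\big(V_i(0)-V_i(1)\big)\le q\,d_i(0)=qM_ic_i'(e_i),
\]
which is at most the added cost. \qed

\subsection{Proof of Proposition~\ref{prop:program}}

The equivalence with \eqref{eq:P} follows from Lemma~\ref{lem:impl}. For $\delta\ge0$, the derivative of $c_i(e)-c_i((e-\delta)_+)$ in $e$ is $c_i'(e)-c_i'((e-\delta)_+)$. It is nondecreasing because $c_i'$, extended by zero to negative arguments, is convex. Thus the left side of \eqref{eq:B} is convex in $e$. The right side is linear in $z$, even when $z$ is not ordered or nonnegative. The objective is concave, and strictly so in $z$. This proves convexity and the uniqueness of the prizes.

The feasible set is closed in the variables $(e,y)$. By \eqref{eq:level}, $e_i\le1+u(y_1)/c_i'(1)$. Since $u(y)/y\to0$ as $y\to\infty$, the feasible points with nonnegative profit form a compact set, so a maximum exists.

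Finally, ask only agent 1 to work, at a small level $e_1$, and offer one prize of utility $z_1=\max\{M_1c_1'(e_1),c_1(e_1)\}=O(e_1)$. This is feasible by \eqref{eq:lin} and costs $o(e_1)$. Hence the optimal profit is positive. \qed

\subsection{Proofs of Proposition~\ref{prop:low} and Corollary}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
(1) \emph{Upper bound.} Let $\lambda_i=1/u'(t_i)=1/c_i'(e_i^\circ)$, and let $\lambda_{(k)}$ be the $k$th largest of these numbers. Then $\lambda_{(k)}=1/u'(y_k^\circ)$ for $k<n$. Apply \eqref{eq:level} to the agents with the $m$ largest $\lambda_i$, multiply by $\lambda_{(m)}-\lambda_{(m+1)}$, where $\lambda_{(n+1)}=0$, and sum over $m$. This gives
\begin{equation}\label{eq:abel}
\sum_i\lambda_ic_i(e_i)\le\sum_{k<n}\lambda_{(k)}u(y_k).
\end{equation}
The profit is therefore at most
\[
\sum_i\big[e_i-\lambda_ic_i(e_i)\big]+\sum_{k<n}\big[\lambda_{(k)}u(y_k)-y_k\big].
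\]
Each bracket is uniquely maximized at $e_i^\circ$ or $y_k^\circ$. Moreover, \eqref{eq:abel} is an equality at $(e^\circ,y^\circ)$, because
\[
c_i(e_i^\circ)=u(t_i)\ \text{ for }i\notin G,\qquad\sum_{i\in G}c_i(e_i^\circ)=(|G|-1)u(y^*).
\]
Thus the bound is $\Pi^\circ$, and only $(e^\circ,y^\circ)$ can attain it.

(2) \emph{Necessity of \eqref{eq:low}.} Fix $i$, and let $S=\{k:t_k>t_i\}$. These agents are outside the pool, so \eqref{eq:level} is an equality for $S$. The next prize in $y^\circ$ is $t_i$. Set $q_k=1$ on $S$, $q_i=q$, and all other coordinates to zero. Then \eqref{eq:B} reads $D_i(q)\le q\,u(t_i)$. Dividing by $q$ and letting $q\to0$ gives $M_iu'(t_i)\le u(t_i)$.

(3) \emph{Sufficiency of \eqref{eq:low}.} Write $z^*=u(y^*)$. Any set $S$ of agents can be given the personal prizes of $S\setminus G$ and $\min\{|S\cap G|,|G|-1\}$ copies of $y^*$. Hence
\[
Z(q)\ge\sum_{i\notin G}u(t_i)q_i+z^*\Big(\sum_{i\in G}q_i-\prod_{i\in G}q_i\Big).
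\]
For $i\notin G$, \eqref{eq:lin} and \eqref{eq:low} give $D_i(q_i)\le u(t_i)q_i$. It remains to prove
\begin{equation}\label{eq:pool}
\sum_{i\in G}D_i(q_i)\le z^*\Big(\sum_{i\in G}q_i-\prod_{i\in G}q_i\Big).
\end{equation}
All indices below range over $G$. Apply Lemma~\ref{lem:triangle} with $z=z^*$ and $w=(1-\ell_i)z^*$. If $\ell_i\le1/2$ and $q<1$, it gives
\[
D_i(q)\le z^*\Big(q-\frac{q^2}{4(1-\ell_i)}\Big)\le z^*(q-\ell_iq^2).
\]
The last bound also holds, with equality, at $q=1$. If every $\ell_i\le1/2$, then \eqref{eq:pool} follows from
\[
\sum_i\ell_iq_i^2\ge\prod_iq_i^{2\ell_i}\ge\prod_iq_i.
\]

Otherwise exactly one member, say agent 1, has $\ell_1>1/2$. Put $r=\min\{q_1,2(1-\ell_1)\}$. Lemma~\ref{lem:triangle}, together with direct substitution when $q_1=1$, gives
\[
D_1(q_1)\le z^*\Big(r-\frac{r^2}{4(1-\ell_1)}\Big).
\]
Let $R=\prod_{k\ne1}q_k^{\ell_k/(1-\ell_1)}$. Two applications of AM--GM yield
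\[
\frac{r^2}{4(1-\ell_1)}+\sum_{k\ne1}\ell_kq_k^2
\ge\frac{r^2}{4(1-\ell_1)}+(1-\ell_1)R^2
\ge rR\ge r\prod_{k\ne1}q_k.
\]
The left side of \eqref{eq:pool} is thus at most $z^*\big(r+\sum_{k\ne1}q_k-r\prod_{k\ne1}q_k\big)$. This expression is nondecreasing in $r$, and $r\le q_1$. So \eqref{eq:pool} holds, and Lemma~\ref{lem:impl} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Sufficiency is part of Proposition~\ref{prop:low}. For necessity, suppose that $M$ exceeds the threshold and that an optimum $(e,z)$ has $z_1=\dots=z_{n-1}$. Its profit $\Pi$ satisfies $0<\Pi<\Pi^\circ$, so $z_1>0$. Let $z^\circ=(z^*,\dots,z^*,0)$.

We first bound the amount by which $(e^\circ,z^\circ)$ violates \eqref{eq:B}. Order the coordinates so that $q_1\ge\dots\ge q_n$. By \eqref{eq:lin}, the violation is at most $Cq_1$, for a constant $C$ independent of $q$. Since $\sum_ic_i(e_i^\circ)=(n-1)z^*$, it is also at most
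\[
z^*\E[(n-1-N)_+]\le C(1-q_{n-1})(1-q_n),
\]
after enlarging $C$ if necessary. On the other hand,
\[
\Pr(1\le N\le n-2)\ge q_1(1-q_{n-1})(1-q_n).
\]
Considering $q_1\ge1/2$ and $q_1<1/2$ separately shows that the violation is at most $4C\Pr(1\le N\le n-2)$.

Let $\Delta=4C(n-2,-1,\dots,-1,0)$. Adding $\Delta$ to $z^\circ$ raises $Z(q)$ by at least $4C\Pr(1\le N\le n-2)$. Hence $(e^\circ,z^\circ+\Delta)$ satisfies \eqref{eq:B}. By convexity, so does
\[
(1-\epsilon)(e,z)+\epsilon(e^\circ,z^\circ+\Delta),
\]
whose prizes are ordered and nonnegative for small $\epsilon>0$.

The first $n-1$ coordinates of $(1-\epsilon)z+\epsilon z^\circ$ are equal, and the entries of $\Delta$ sum to zero. The term $\epsilon\Delta$ therefore changes the cost of the prizes by only $o(\epsilon)$. The profit is at least $(1-\epsilon)\Pi+\epsilon\Pi^\circ-o(\epsilon)>\Pi$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:high}}

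Write $z=z^W$, and note that $z/(2w_i)=(1-p_i)/p_i$.

(i) By \eqref{eq:slope}, any contest earns at most $\sum_i\varphi_i(u(y_1))-\sum_ky_k$. This bound is uniquely maximized by $(y^W,0,\dots,0)$, and attaining it requires the efforts $e^W$. It remains to check \eqref{eq:B}, where now $Z(q)=z\big(1-\prod_i(1-q_i)\big)$.

If some $q_i=1$, then $Z(q)=z\ge\sum_iw_i\ge\sum_iD_i(q_i)$. Otherwise, put $r_i=\min\{q_i,2w_i/z\}$. Lemma~\ref{lem:triangle} and Bonferroni's inequality give
\[
\sum_iD_i(q_i)\le z\sum_i\Big(r_i-\frac{1-p_i}{2p_i}r_i^2\Big),\qquad
Z(q)\ge z\Big(\sum_ir_i-\sum_{i<k}r_ir_k\Big).
\]
It thus suffices that $\sum_ir_i^2/p_i\ge(\sum_ir_i)^2$. This follows from the Cauchy--Schwarz inequality and $\sum_ip_i\le1$.

(ii) Agent $i$'s score is $-x_i/p_i$, where $x_i=(e_i^W-s_i)/M_i$. His expected reward is $z$ for $x_i<0$ and zero for $x_i>1$. For $x\in[0,1]$, it is
\[
V_i(x)=z\prod_{k\ne i}\Big(1-\frac{xp_k}{p_i}\Big)_+
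\ge z\Big(1-\frac{1-p_i}{p_i}x\Big)_+
=z\Big(1-\frac{zx}{2w_i}\Big)_+.
\]
By Lemma~\ref{lem:triangle}, $\int_0^qV_i\ge D_i(q)$ for $q<1$. Since $p_i\le1/2$ means $2w_i/z\le1$, we also have $\int_0^1V_i\ge w_i$. No downward deviation is therefore profitable. Raising effort by $M_iq$ gains at most $zq=qM_ic_i'(e_i^W)$, which is at most the added cost.

(iii) If every $M_i\ge1$, then $y^W\le\sum_i(c_i')^{-1}(u(y^W))$. The right side grows sublinearly in $y^W$, so $y^W$ and $e^W$ are bounded uniformly in the noise levels. For sufficiently large noise, we thus have $M_i\ge(n-1)e_i^W$ for every $i$. Convexity of $c_i'$ then gives
\[
w_i\le\frac{e_i^Wc_i'(e_i^W)}{2}=\frac{e_i^Wz}{2M_i}\le\frac{z}{2(n-1)}.
\]
It follows that $p_i\le1/n$ and $\sum_iw_i\le z$.

(iv) Suppose that an optimal contest has efforts $e$, prize utilities $(\bar z,0,\dots,0)$, and profit $\Pi$. By Proposition~\ref{prop:program}, $\bar z>0$. Consider the relaxed problem
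\[
\max_{e'\ge0,\ \zeta\ge0}\ \sum_ie_i'-\psi(\zeta)
\qquad\text{subject to}\qquad
\max\{M_ic_i'(e_i'),\,c_i(e_i')\}\le\zeta\ \text{ for all }i.
\]
It has a unique solution $(\hat e,\hat z)$, whose value satisfies $\hat\Pi\ge\Pi$.

We claim that $\hat\Pi=\Pi$. For $n\ge3$ and every $N\in\{0,\dots,n\}$,
\[
N\le\mathbf 1\{N\ge1\}+2\big(\min\{N,n-1\}-1\big)_+.
\]
Together with \eqref{eq:lin}, this shows that $\hat e$ and the unordered vector $(\hat z,2\hat z,\dots,2\hat z,0)$ satisfy \eqref{eq:B}. Mix this point with the optimal contest, giving it weight $\epsilon$. For small $\epsilon$, the resulting prizes are ordered and feasible. The profit is at least
\[
(1-\epsilon)\Pi+\epsilon\hat\Pi-(n-2)\psi(2\epsilon\hat z).
\]
The last term is $o(\epsilon)$, so $\hat\Pi>\Pi$ would contradict optimality. Hence $(e,\bar z)=(\hat e,\hat z)$.

All efforts $\hat e_i$ are positive, and \eqref{eq:level} gives $\sum_ic_i(\hat e_i)\le\hat z$. Each constraint $c_i(\hat e_i)\le\hat z$ is therefore slack, and dropping slack constraints does not change the solution of a convex program. So $(\hat e,\hat z)=(e^W,z^W)$, and the second inequality in \eqref{eq:high} holds.

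For the first, set $q_i=\tau p_i$ and $P=\sum_ip_i$. For small $\tau$, the equality case of Lemma~\ref{lem:triangle} gives
\[
Z(q)-\sum_iD_i(q_i)=\frac{z\tau^2}{2}\,(P-P^2)+O(\tau^3).
\]
By \eqref{eq:B}, this is nonnegative, so $P\le1$. \qed

\section{Other Noise Distributions}\label{app:other}

Let $s_i=e_i+\varepsilon_i$, where $\varepsilon$ has any joint distribution that does not depend on effort. The following result extends the cap construction of \citet{LLN} to unequal agents.

\begin{proposition}\label{prop:other}
No contest earns more than $\Pi^\circ$. Suppose that, for every $i$, $\varepsilon_i\ge0$ and
\[
\Pr(\varepsilon_i\ge\delta)\le\frac{c_i(e_i^\circ-\delta)}{c_i(e_i^\circ)}\qquad\text{for all }\delta\in(0,e_i^\circ].
\]
Then a contest with prizes $y^\circ$ and efforts $e^\circ$ is optimal.
\end{proposition}

\begin{proof}
Every agent can guarantee a nonnegative payoff, and a set $S$ of agents receives at most the top $|S|$ prizes. So \eqref{eq:level} holds under any noise distribution. Step (1) in the proof of Proposition~\ref{prop:low} uses nothing else, which gives the bound.

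To attain it, give each agent outside the pool his personal prize. Draw the pool's loser with probabilities $\ell_i$, independently of performance. If exactly one agent has $s_i<e_i^\circ$, exchange prizes so that he receives zero.

Conditional on meeting the standard, agent $i$ has expected reward $c_i(e_i^\circ)$. His payoff at the target is thus zero, and extra effort brings no gain. Reducing effort by $\delta$ yields
\[
\Pr(\varepsilon_i\ge\delta)\,c_i(e_i^\circ)-c_i(e_i^\circ-\delta)\le0.\qedhere
\]
\end{proof}

For uniform noise on $[0,M_i]$, this condition is $M_i\le c_i(e_i^\circ)/c_i'(e_i^\circ)$. For a pool member, the exact threshold \eqref{eq:low} is larger by the factor $1/(1-\ell_i)$. The difference arises because the optimal rule also uses performance to choose the loser among agents who meet their standards.

\singlespacing
\end{document}
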